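# Superharmonic Functions and Feedback Solutions of General Impulse Control Problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider discounted impulse control of a Hunt process with Borel data and intervention costs of either sign. We prove that whenever an optimal strategy exists, there is an optimal strategy of feedback form: intervene on entering a Borel set $D$, and move from $x$ to $\phi(x)$. For any given initial law, one pair $(D,\phi)$ serves almost all starting points. No semicontinuity, compactness, fixed cost or triangle inequality is required. The value function is identified, without any regularity hypothesis on it, as the least element of a convex set of superharmonic functions. We give applications to constrained problems and to existence under conditions on the data alone.

**Keywords:** impulse control; feedback strategies; superharmonic functions; general Markov processes

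**Subject Classifications:** 49N25, 60G40, 60J45.

## 1 Introduction

An impulse controller may use the whole past of the system. Solutions, however, are almost always sought in feedback form, as an intervention region together with a target for each of its points. This restriction is usually justified by first proving regularity of the value function $v$. One then intervenes on the contact set $\{v=Mv\}$, where $M$ is the maximum operator; see Bensoussan and Lions [3].

For general Markov processes, Christensen [6] developed this approach with superharmonic functions. His Theorem 2.3 describes $v$, assumed measurable, through the least element of a set $\mathcal H$ of such functions. His Theorem 2.6 gives an optimal feedback strategy under the following assumptions:

- a minimizer exists, the candidate value $\bar v$ is lower semicontinuous, and $M\bar v$ is upper semicontinuous and attained;
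- the costs obey a strict triangle inequality, and the permitted shifts are transitive;
- the resolvent of the running reward is nonnegative and lower semicontinuous, and an integrability condition holds;
- the contact set is reached in finite time, and the resulting strategy is admissible and satisfies a growth condition.

Belak, Christensen and Seifried [2] later obtained the necessary continuity from a comparison principle for viscosity solutions.

This paper asks whether feedback form depends on regularity at all. Our main result, Theorem 2.7, shows that it does not: *an optimal feedback strategy exists as soon as any optimal strategy exists.* The list above is thus replaced by a condition that is also necessary. In this generality the intervention region may be a proper subset of the contact set, and the statement is relative to an arbitrary initial law. Section 3.3 shows that both features are unavoidable.

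As a preparation, Theorem 2.3 removes the measurability assumption from the characterization of $v$. It also supplies a growth condition without which the characterization in [6] can fail. The measurability technique is classical; see [4], and [8, 10] for the general theory of impulse control.

In discrete time, the passage from optimal to stationary optimal policies goes back to Ornstein [14] and Orkin [13]. Piunovskiy and Zhang [15] show that extreme finite occupation measures come from deterministic stationary policies, and they treat impulse control of deterministic flows in [16]. These results do not produce an intervention region for a general Markov process. In the chain of restart points an action includes a whole stopping rule, so a stationary policy still remembers the last restart point and the path since then.

For a single stopping time, the link between extreme points and entrance times is due to Mokobodzki [12]; see also Fitzsimmons [9]. Recently, Sokolov [18] replaced path-dependent stopping intensities by Markovian ones, which remain randomized and time-dependent. To my knowledge, Theorem 2.7 and the decomposition of impulse controls in Propositions 2.5 and 2.6 are new.

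Section 2 contains the theory, and Section 3 gives applications and examples.

## 2 General theory

Let $E$ be a locally compact separable metric space. Let $X$ be a Hunt process on $E$ (strong Markov, càdlàg, quasi left-continuous) with Borel transition function and infinite lifetime. Fix $r>0$ and write
$$Ug(x)=\mathbb E_x\int_0^\infty e^{-rt}g(X_t)\,dt,\qquad H_\sigma(x,A)=\mathbb E_x[e^{-r\sigma};X_\sigma\in A].$$
Discounted terms vanish at infinite times. The entrance time of $D$ is $\sigma_D=\inf\{t\ge0:X_t\in D\}$.

The data are a Borel set $\Gamma\subseteq E\times E$ of permitted impulses, a Borel cost $K:\Gamma\to\mathbb R$, and a Borel running reward $f$ with $U|f|<\infty$. In [6], $\Gamma=\{(x,y):y\in\mathcal A(x)\setminus\{x\}\}$. Put
$$\bar f=Uf,\qquad Mu(x)=\sup_{y:(x,y)\in\Gamma}\big(u(y)-K(x,y)\big).$$

Under a *strategy* $S$, the $n$-th period starts at time $\tau_{n-1}$ in the state $\gamma_{n-1}$, with $\tau_0=0$. The process runs freely until $\tau_n\in[\tau_{n-1},\infty]$. It is then shifted from its position $\xi_n$ to $\gamma_n$, where $(\xi_n,\gamma_n)\in\Gamma$. Decisions may depend on the past and on an independent random seed.

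Several impulses may occur at the same time. We therefore call a stopping time $\rho$, together with the number of its period, a *moment*, and write $Z_\rho$ for the state at that moment. Details are in the Appendix.

For a finite initial measure $\mu$, let
$$J(\mu,S)=\mathbb E^S_\mu\Big[\int_0^\infty e^{-rt}f(X_t)\,dt-\sum_{n\ge1}e^{-r\tau_n}K(\xi_n,\gamma_n)\Big].$$
The *size* $\|S\|_\mu$ is the same expectation with $f$ and $-K$ replaced by $|f|$ and $|K|$. We call $S$ *admissible* for $\mu$ if $\tau_n\to\infty$ a.s. and $\|S\|_\mu<\infty$. The value function is
$$v(x)=\sup\{J(x,S):S\text{ admissible for }\delta_x\}\ \ge\ \bar f(x).$$
As in [6], we assume throughout that $v$ is finite.

The seed does not affect $v$, since one can condition on it. Under the standing assumptions of [6], strategies of infinite size have reward $-\infty$. So $v$ is the value function considered there.

An admissible $S$ satisfies $J(\mu,S)\le\mu(v)$. If equality holds, we call $S$ *$\mu$-optimal*; it is then optimal from $\mu$-almost every point.

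A *rule* is a Borel set $D$ with a Borel map $\phi:D\to E$ whose graph lies in $\Gamma$. It prescribes ending each period at the entrance time of $D$ and choosing $\gamma_n=\phi(\xi_n)$. It is a *feedback strategy* from $\mu$ if this makes sense, that is, if $\xi_n\in D$ a.s. on $\{\tau_n<\infty\}$. Replacing $D$ by a Borel subset that a.s. contains all $\xi_n$ does not change the controlled process.

For finite measures, write $\nu\preceq\lambda$ if $\nu U\le\lambda U$. Besides the optional section theorem and the minimax theorem, we use three known results.

- **Embedding** (Rost [17], applied to $X$ killed at rate $r$). We have $\nu\preceq\lambda$ if and only if $\nu=\lambda H_\sigma$ for a randomized stopping time $\sigma$.
- **Compactness** ([1, 11]). The randomized stopping times, viewed as measures on $\Omega\times[0,\infty]$, form a compact convex set. On it, $\sigma\mapsto\mathbb EY_\sigma$ is continuous for every bounded adapted càdlàg process $(Y_t)_{t\le\infty}$ such that $\mathbb EY_{\sigma_k}\to\mathbb EY_\sigma$ whenever stopping times $\sigma_k$ increase to $\sigma$.
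- **Selection** ([4, Ch. 7]). A Borel subset of a product of standard Borel spaces has an analytic projection and a universally measurable section over that projection.

We first describe strategies by measures. Put
$$\pi^n(A)=\mathbb E^S_\mu[e^{-r\tau_n};(\xi_n,\gamma_n)\in A].$$
Subscripts $1,2$ denote marginals, and $\pi^0_2:=\mu$. By the strong Markov property, the discounted occupation measure of the $n$-th period is $m^n=(\pi_2^{n-1}-\pi_1^n)U$. Hence an admissible strategy satisfies
$$\pi^n_1\preceq\pi_2^{n-1},\qquad \pi^n(\Gamma)\to0,\qquad \sum_n\big(m^n(|f|)+\pi^n(|K|)\big)<\infty. \tag{1}$$
The last sum is its size, and its reward is $\sum_n(m^n(f)-\pi^n(K))$. Call any sequence of finite measures on $\Gamma$ satisfying (1) a *plan* from $\mu$.

**Lemma 2.1.**

1. Every plan comes from an admissible strategy.
2. The function $v$ is upper semianalytic, hence universally measurable.
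3. If $\mu(U|f|)<\infty$, then $\sup_SJ(\mu,S)=\mu(v)$.
4. If $v(x)$ is attained for $\mu$-a.e. $x$, then there is a $\mu'$-optimal strategy for some finite $\mu'$ equivalent to $\mu$.

*Proof.* For part 1, use in period $n$ a randomized stopping time embedding $\pi_1^n$ from $\pi_2^{n-1}$. Draw the target from the disintegration of $\pi^n$ over its first marginal. This reproduces the plan, and $\tau_n\to\infty$ because $\mathbb Ee^{-r\tau_n}=\pi^n(\Gamma)\to0$.

The order $\preceq$ can be tested on a countable generating algebra. So the pairs consisting of a point $x$ and a plan from $\delta_x$ form a Borel set, on which size and reward are Borel functions. By part 1, each set $\{v>c\}$ is the projection of a Borel set. This gives part 2.

For part 3, restrict to a Borel set of full $\mu$-measure on which $v$ is Borel. There, select measurably plans with reward at least $v(x)-\delta$. Replace those of size greater than $N$ by the plan without impulses, and integrate against $\mu$. The result is a plan from $\mu$; its masses tend to zero by dominated convergence. Its reward is at least
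$$\mu(\bar f)+\int_{\{\text{size}\le N\}}(v-\bar f)\,d\mu-\delta\mu(E).$$
Let $N\to\infty$ and $\delta\to0$.

For part 4, select optimal plans and integrate against $\mu'=(1+\text{size})^{-1}\mu$. ∎

**Lemma 2.2.** Let $S$ be $\mu$-optimal and let $\rho$ be a moment. Almost surely on $\{\rho<\infty\}$, the remainder of $S$ is optimal from $Z_\rho$. In particular, $\mathbb E[e^{-r\rho}|v|(Z_\rho)]$ is at most the part of $\|S\|_\mu$ incurred from $\rho$ on.

*Proof.* Given the past, the remainder is a.s. admissible, so its conditional reward $Y$ is at most $v(Z_\rho)$. Suppose that for some $\delta,N>0$ the event
$$A=\{\rho<\infty,\ Y<v(Z_\rho)-\delta,\ (|v|+U|f|)(Z_\rho)\le N\}$$
has positive measure. Let $\alpha$ be the discounted law of $Z_\rho$ on $A$. Lemma 2.1 gives a strategy earning more than $\alpha(v)-\delta\alpha(E)$ from $\alpha$. Using it as the remainder on $A$ improves $S$, a contradiction. ∎

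A universally measurable $h:E\to[0,\infty)$ is *$r$-superharmonic* if $H_\sigma h\le h$ for all stopping times $\sigma$. Consider the convex sets
$$\mathcal H=\{h: h\text{ is $r$-superharmonic},\ M(h+\bar f)\le h+\bar f\},$$
$$\mathcal H_0=\{h\in\mathcal H:\ \mathbb E_x^S[e^{-r\tau_n}(h+\bar f)^-(\gamma_n)]\to0\text{ for all $x$ and all admissible }S\}.$$

**Theorem 2.3.** The function $v-\bar f$ is the least element of $\mathcal H_0$. If $\bar f$ is bounded below, then $\mathcal H_0=\mathcal H$.

*Proof.* Prefixing an immediate impulse to a strategy gives $Mv\le v$.

Let $\alpha=\delta_xH_\sigma$, so that $\alpha(U|f|)\le U|f|(x)$. Waiting until $\sigma$ and then using $S$ earns $\bar f(x)-\alpha(\bar f)+J(\alpha,S)$. Part 3 of Lemma 2.1 therefore gives $\alpha(v-\bar f)\le(v-\bar f)(x)$.

For admissible $S$, the value $v(\gamma_n)$ dominates the conditional reward of the remainder. So $\mathbb E[e^{-r\tau_n}v^-(\gamma_n)]$ is bounded by a tail of the series in (1). Thus $v-\bar f\in\mathcal H_0$.

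Now let $h\in\mathcal H_0$, put $u=h+\bar f$, and let $S$ be admissible for $x$. Let $R_n$ be the discounted reward up to and including the $n$-th impulse, and put $Y_n=R_n+e^{-r\tau_n}u(\gamma_n)$. For all $y$ and $\sigma$,
$$u(y)\ge\mathbb E_y\Big[\int_0^\sigma e^{-rt}f(X_t)\,dt+e^{-r\sigma}u(X_\sigma)\Big].$$
Together with $Mu\le u$, this shows that the conditional expectation of $Y_n$ at the start of period $n$ is at most $Y_{n-1}$.

The variable $Y_n^-$ is integrable for large $n$, hence for all $n$ by backward induction. Therefore
$$u(x)\ge\mathbb EY_n\ge\mathbb ER_n-\mathbb E[e^{-r\tau_n}u^-(\gamma_n)]\longrightarrow J(x,S). \tag{2}$$
The last assertion holds because $\mathbb Ee^{-r\tau_n}\to0$. ∎

We turn to feedback strategies. The next lemma is a version of the result of [12]; compare also [9]. We include a proof for our setting.

**Lemma 2.4.** Let $\nu$ be an extreme point of $\{\nu':\nu'\preceq\lambda\}$. Then $\nu=\lambda H_{\sigma_D}$ for a Borel set $D$ carrying $\nu$.

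*Proof.* Write $\nu=\lambda H_\tau$. Work under $\mathbb P_\lambda$, with the seed of $\tau$ included in the initial $\sigma$-field. For a randomized stopping time $\sigma$, put
$$\alpha=\mathbb E[e^{-r\sigma};X_\sigma\in\cdot\,,\ \sigma<\tau].$$
We claim that $\alpha\perp\nu$. Let $\beta=\alpha\wedge\nu$ and $b=d\beta/d\alpha\in[0,1]$, and put
$$\beta'=\mathbb E[b(X_\sigma)e^{-r\tau};X_\tau\in\cdot\,,\ \sigma<\tau].$$
Then $\beta,\beta'\le\nu$. For bounded $g\ge0$, the strong Markov property gives
$$0\le(\beta-\beta')Ug=\mathbb E\Big[b(X_\sigma)\int_\sigma^\tau e^{-rt}g(X_t)\,dt;\ \sigma<\tau\Big]\le(\lambda-\nu)Ug.$$
So $\nu\pm(\beta-\beta')$ are nonnegative measures $\preceq\lambda$. Extremality gives $\beta=\beta'$, and taking $g=1$ gives $\beta=0$. This proves the claim.

For continuous $g:E\to[0,1]$, define
$$L(\sigma,g)=\nu(1-g)+\mathbb E\big[g(X_\sigma)(e^{-r\sigma}-e^{-r\tau})^+\big].$$
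This is affine in each variable. The expectation equals $\mathbb EY_\sigma$ for
$$Y_t=g(X_t)\big(e^{-r(t\wedge\tau)}-\mathbb E[e^{-r\tau}\mid\mathcal F_t]\big),\qquad Y_\infty=0.$$
By quasi left-continuity and dominated convergence, it is continuous along increasing sequences of stopping times. Hence $L$ is continuous on the compact set of randomized stopping times.

The claim gives $\inf_gL(\sigma,g)=0$ for each $\sigma$. By the minimax theorem, there are $g_k$ with $\sup_\sigma L(\sigma,g_k)\le2^{-k}$.

The set $D=\{g_k\to1\}$ carries $\nu$. By Fatou's lemma, $\mathbb P(X_\sigma\in D,\ \sigma<\tau)=0$ for every $\sigma$. The optional section theorem shows that a.s. $X_t\notin D$ for all $t<\tau$. Since $X_\tau\in D$ a.s. on $\{\tau<\infty\}$, we obtain $\tau=\sigma_D$. ∎

The *intervention measure* of a strategy is $\pi=\sum_n\pi^n$. The strategy has *finite count* if $\pi(\Gamma)=\mathbb E\sum_ne^{-r\tau_n}<\infty$. In that case $\tau_n\to\infty$, and $\pi$ belongs to the convex Borel set
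$$\mathcal K(\mu)=\{\pi\text{ a finite measure on }E\times E:\ \pi_1\preceq\mu+\pi_2\}.$$
The occupation measure is then $m_\pi=(\mu+\pi_2-\pi_1)U$, of mass $\mu(E)/r$. Size and reward are
$$\|\pi\|=m_\pi(|f|)+\pi(|K|),\qquad J(\pi)=m_\pi(f)-\pi(K).$$
The next proposition is the counterpart for impulse control of [15, Theorem 1].

**Proposition 2.5.** Every extreme point $\pi$ of $\mathcal K(\mu)$ carried by $\Gamma$ is the intervention measure of a feedback strategy from $\mu$.

*Proof.* Put $\lambda=\mu+\pi_2$. Call a kernel $Q$ from $E$ to $E\times E$ a *step* if $(\kappa Q)_1\preceq\kappa$ for all finite $\kappa$. Denote its second marginal by $P$.

(a) *If $Q$ is a step with $\pi=\lambda Q$, then $\lambda=\sum_{n\ge0}\mu P^n$.*

Since $\lambda=\mu+\lambda P$, the measure $\kappa=\lambda-\sum_n\mu P^n$ satisfies $0\le\kappa\le\lambda$ and $\kappa P=\kappa$. Hence $(\lambda\pm\kappa)Q\in\mathcal K(\mu)$. Extremality gives $\kappa Q=0$, so $\kappa=\kappa P=0$.

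(b) *If moreover $Q=(Q'+Q'')/2$ for steps $Q',Q''$, then $\lambda Q'=\pi$.*

Put $\mu_k=\mu P^k$ and fix $n$. Using $Q'$ at stage $n$ only leads to
$$\kappa'=\sum_{k<n}\mu_k+\sum_{k\ge0}\mu_nP'P^k,\qquad \pi'=\kappa'Q+\mu_nQ'.$$
Define $\kappa''$ and $\pi''$ likewise. By (a), $(\kappa'+\kappa'')/2=\lambda-\mu_n$. So these measures are finite, and $(\pi'+\pi'')/2=\pi$.

We have $\mu+\pi'_2=\kappa'+\mu_n$, whence $\pi'\in\mathcal K(\mu)$. The same holds for $\pi''$. Thus $\pi'=\pi$. Comparing second marginals gives $\kappa'=\lambda-\mu_n$, and then $\mu_nQ'=\mu_nQ$. Sum over $n$.

(c) Write $\pi(dx,dy)=\pi_1(dx)q(x,dy)$. Suppose $\pi_1=(\nu'+\nu'')/2$ with $\nu',\nu''\preceq\lambda$, and embed these measures by $\sigma'$ and $\sigma''$. Apply (b) to $Q'(z,dx\,dy)=H_{\sigma'}(z,dx)q(x,dy)$ and the analogous $Q''$. This gives $\nu'=\pi_1$. By Lemma 2.4, $\pi_1=\lambda H_{\sigma_D}$ for a Borel set $D$ carrying $\pi_1$.

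For a Borel set $A$, the kernel $q$ is the average of the two probability kernels
$$\big(1\pm(1_A(y)-q(x,A))\big)\,q(x,dy).$$
Compose them with $H_{\sigma_D}$, apply (b), and evaluate on $E\times A$. We get $q(x,A)(1-q(x,A))=0$ for $\pi_1$-a.e. $x$. Letting $A$ run through a countable generating algebra gives $q(x,\cdot)=\delta_{\phi(x)}$ a.e., with $\phi$ Borel. Remove a $\pi_1$-null set from $D$ so that the graph of $\phi$ lies in $\Gamma$.

Finally apply (a) to $Q(z,dx\,dy)=H_{\sigma_D}(z,dx)\delta_{\phi(x)}(dy)$, with $\phi$ extended to $E$ in any Borel way. This gives $\pi=\sum_n\mu P^nQ$. Since $D$ carries $\pi_1$, the rule $(D,\phi)$ is a feedback strategy with intervention measure $\pi$. ∎

The set $\mathcal K(\mu)$ is unbounded and need not be weakly closed. We obtain extreme points by a martingale argument in the spirit of Edgar [7], allowing mass that travels in cycles to be lost.

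**Proposition 2.6.** For every $\pi\in\mathcal K(\mu)$ there is a random element $\Pi$ of $\mathcal K(\mu)$, almost surely extreme, such that
$$\mathbb E\Pi\le\pi,\qquad \mathbb E\,m_\Pi=m_\pi,\qquad \pi-\mathbb E\Pi\text{ has equal marginals}. \tag{3}$$
If $\pi$ is carried by $\Gamma$ and $\|\pi\|<\infty$, then $\mathbb EJ(\Pi)\ge J(\pi)$. In that case, some admissible feedback strategy of finite count earns at least $J(\pi)$.

*Proof.* Let $(A_j)_{j\ge1}$ enumerate a generating algebra of $E\times E$. The function $\Phi(\eta)=\sum_j2^{-j}e^{-\eta(A_j)}$ is bounded, decreasing and strictly convex.

For laws on $\mathcal K(\mu)$, write $\Lambda\to\Lambda'$ if they have a coupling $(\eta,\eta')$ with
$$\mathbb E[\eta'\mid\eta]\le\eta,\qquad \mathbb E[m_{\eta'}\mid\eta]=m_\eta.$$
This relation is transitive. By Jensen's inequality it implies $\Lambda(\Phi)\le\Lambda'(\Phi)$. Starting with $\Lambda_1=\delta_\pi$, choose $\Lambda_n\to\Lambda_{n+1}$ such that
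$$\Lambda_{n+1}(\Phi)\ge\sup\{\Lambda'(\Phi):\Lambda_n\to\Lambda'\}-1/n.$$
Join the couplings into a Markov chain $(\eta^{(n)})$.

For bounded Borel $g\ge0$, the nonnegative supermartingale $\eta^{(n)}(g)$ has an a.s. limit $\ell(g)$, and $\mathbb E\ell(g)\le\pi(g)$. So $\ell$ is a.s. positive, linear and continuous under monotone limits. As in the construction of regular conditional distributions, there is a random measure $\Pi$ with $\Pi(g)=\ell(g)$ a.s. for each $g$.

Apply this to $g(x,y)=U1_A(x)$ and $g(x,y)=U1_A(y)$. It shows that $m_\Pi(A)$ is the limit of the bounded nonnegative martingale $m_{\eta^{(n)}}(A)$. Thus $\Pi\in\mathcal K(\mu)$ a.s., and its law $\Lambda$ satisfies $\Lambda_n\to\Lambda$ for every $n$.

If $\Lambda\to\Lambda'$, then for all $n$,
$$\Lambda'(\Phi)\le\Lambda_{n+1}(\Phi)+1/n\le\Lambda(\Phi)+1/n.$$
Suppose the analytic set of non-extreme points had positive $\Lambda$-measure. By selection, we could split each of its points measurably into two distinct points of equal weight. This would increase the mean of $\Phi$ strictly, a contradiction. So $\Pi$ is a.s. extreme.

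The first two assertions in (3) follow from $\Lambda_1\to\Lambda$. For $\kappa=\pi-\mathbb E\Pi$ they give $(\kappa_1-\kappa_2)U=0$. By the resolvent equation, the same holds for the resolvent $U^p$ of any order $p>r$. Since $pU^pg\to g$ boundedly for $g\in C_b(E)$, we get $\kappa_1=\kappa_2$.

Now let $\pi$ be carried by $\Gamma$ with $\|\pi\|<\infty$. Then $\mathbb EJ(\Pi)=J(\pi)+\kappa(K)$. On $\Gamma$ we have
$$v(y)-v(x)\le K(x,y). \tag{4}$$
Let $v_N$ be $v$ truncated to $[-N,N]$. The function $v_N(y)-v_N(x)$ has $\kappa$-integral zero and is at most $K^+(x,y)$. Fatou's lemma and (4) give $\kappa(K)\ge0$. The last assertion follows from Proposition 2.5. ∎

This settles the case of optimal strategies with finite count. In general the intervention measure need not even be $\sigma$-finite, and we need a limiting argument. It borrows Ornstein's idea [14] of freezing a policy on the set where it already performs well.

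**Theorem 2.7.** For every finite measure $\mu$, the following are equivalent.

1. For $\mu$-a.e. $x$, some admissible strategy attains $v(x)$.
2. There is one rule $(D,\phi)$ which, for $\mu$-a.e. $x$, is an admissible feedback strategy attaining $v(x)$.

The rule can be chosen so that
$$v(x)=Mv(x)=v(\phi(x))-K(x,\phi(x))\qquad\text{for all }x\in D.$$

*Proof.* Assume the first statement. By Lemma 2.1 we may pass to an equivalent measure and suppose that a $\mu$-optimal strategy exists. Put $w=1+|v|$.

**(a) Partial rules.** Adjoin an isolated trap $\partial$ with $f(\partial)=v(\partial)=0$. A *partial rule* $F$ consists of:

- a strategy $T$ and a Borel set $B\subseteq E$, such that $T$ is optimal from every point of $B$ and $v$ is Borel on $B$;
- a rule $(D,\phi)$ for the enlarged problem in which the impulses $(z,\partial)$, $z\in B$, are also permitted, at cost $-v(z)$.

We call such an impulse a *handover*. Let $F^+$ be the strategy for the original problem that follows the rule but starts $T$ in place of the handover.

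On $B$ put $W(z)=1+\|T\|_z\ge w(z)$. Let $d(x)$ be the expected discounted value of $W$ at the handover point, when $F$ starts from $x$. If $F$ is admissible and $d$ is integrable, then $F^+$ is admissible and has the same reward.

We say that $F$ has *type* $(\varepsilon,N)$ if it is a feedback strategy from $\mu$, $F^+$ is $\mu$-optimal, and
$$\|F\|_\mu+\varepsilon^{-2}\mu(d)\le N.$$

*Claim.* For each $\mu$-optimal $S$ and $\varepsilon>0$, there is a partial rule of type $(\varepsilon,\|S\|_\mu+\varepsilon)$. Moreover, let $C\subseteq E$ be closed and $\Delta\subseteq\Gamma$ universally measurable. If $S$ a.s. has the following two properties, then $F$ can be chosen to have them too:

- (P1) No period lasts beyond its entrance time of $C$.
- (P2) No impulse belongs to $\Delta$.

To prove the claim, let $T$ realize the plan $(\pi^{n+k})_{k\ge1}$ from $\pi_2^n$. By Lemma 2.2 it is $\pi^n_2$-optimal, so we can choose $B$ carrying $\pi_2^n$. By (1), we can take $n$ so large that $\pi^n_2(W)\le\varepsilon^3$.

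Follow $S$ for $n$ impulses and then hand over at once. This strategy has finite count, reward $\mu(v)$, and size at most $\|S\|_\mu$. Let $\pi$ be its intervention measure. Since (4) holds in the enlarged problem, Propositions 2.5 and 2.6 apply. They give a random feedback strategy $F$, with intervention measure $\Pi$, such that
$$\mathbb EJ(\mu,F)\ge\mu(v),\qquad \mathbb E\big[\|F\|_\mu+\varepsilon^{-2}\mu(d)\big]\le\|S\|_\mu+\varepsilon. \tag{5}$$
Also $J(\mu,F)=J(\mu,F^+)\le\mu(v)$ a.s. So $F^+$ is a.s. $\mu$-optimal.

Property (P2) is inherited because $\mathbb E\Pi\le\pi$. For (P1), put $p(x)=\mathbb E_xe^{-r\sigma_C}$. For a stopping time $\sigma$,
$$p(y)-H_\sigma p(y)=\mathbb E_y\big[e^{-r\sigma_C}-e^{-r(\sigma+\sigma_C\circ\theta_\sigma)}\big]\ge0,$$
with equality exactly when $\sigma\le\sigma_C$ a.s. Summing over periods gives $(\mu+\Pi_2-\Pi_1)(p)\ge0$, with equality exactly when $F$ satisfies (P1). By (3), its mean is $(\mu+\pi_2-\pi_1)(p)=0$. So (P1) is inherited a.s.

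By (5), some realization of $F$ has all the properties in the claim.

**(b) The good set.** Let $F$ have type $(\varepsilon,N)$ with $\varepsilon\le1/2$. Define
$$a(x)=\varepsilon\|F\|_x+d(x)/\varepsilon$$
if $F$ is a feedback strategy from $x$ and $F^+$ is optimal from $x$. Otherwise put $a(x)=\infty$.

At a moment $\rho$ not later than the handover, the remainder of $F^+$ is $F^+$ started afresh. Lemma 2.2 and the strong Markov property therefore give
$$\mathbb E[e^{-r\rho}a(Z_\rho)]\le\mu(a)\le\varepsilon N. \tag{6}$$

Let $G=\{x\in E:a(x)\le w(x)\}$, a universally measurable set. On $G$ we have $d\le w/2$ and $\|F\|_x\le w(x)/\varepsilon$. In particular, $F$ never hands over in $G$, since $d=W\ge w$ at handover points.

For compact $C\subseteq D\cap G$, let $\rho_C$ be the first moment at which $F$ intervenes in $(D\cap G)\setminus C$. By inner regularity, $\rho_C\to\infty$ a.s. along some increasing sequence of such sets. By Lemma 2.2 for $F^+$ and dominated convergence, we can fix $C$ with
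$$\mathbb E[e^{-r\rho_C}w(Z_{\rho_C})]\le\varepsilon. \tag{7}$$

**(c) An optimal strategy that respects $F$.** Define $S'$ as follows. Start with $F^+$. While $T$ is in use, switch to a fresh run of $F^+$ as soon as the state lies in $C$ or $T$ is about to intervene at a point of $G$. Repeat this after every handover.

Let $\alpha_j$ be the discounted law of the state at the $j$-th handover, and $\beta_j$ that at the following switch. Lemma 2.2 for $T$ gives $\beta_j(w)\le\alpha_j(W)$. Since $\beta_j$ is carried by $G$,
$$\alpha_{j+1}(W)=\beta_j(d)\le\tfrac12\beta_j(w)\le\tfrac12\alpha_j(W).$$
Also $\alpha_1(W)=\mu(d)\le\varepsilon^2N$. So the handover times tend to infinity, and $S'$ makes finitely many impulses in bounded time. Furthermore,
$$\|S'\|_\mu\le\|F\|_\mu+\sum_j\big(\alpha_j(W)+\beta_j(w)/\varepsilon\big)\le(1+3\varepsilon)N. \tag{8}$$

Each switch replaces one optimal remainder by another. Hence the strategy that makes only the first $j$ switches is $\mu$-optimal. Its reward tends to $J(\mu,S')$, because the series in (8) converges. Thus $S'$ is $\mu$-optimal.

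By construction, $S'$ satisfies (P1) for $C$. It satisfies (P2) for the set $\Delta$ of all $(x,y)\in\Gamma$ with $x\in G$ that lie outside the graph of $\phi$. For any $\varepsilon'>0$, the claim now gives a partial rule $F'$ with both properties and of type $(\varepsilon',N')$, where
$$N'=(1+3\varepsilon)N+\varepsilon'.$$

**(d) Comparison of $F$ and $F'$.** Run both rules with the same noise. Let $\rho$ be the first moment at which they act differently, or one of them hands over, or $\rho_C$ occurs.

Suppose that $Z_\rho\in G$, that $F'$ does not hand over at $\rho$, and that $\rho\ne\rho_C$. If $F$ intervenes at $\rho$, then $Z_\rho\in C$, so $F'$ intervenes too by (P1). If $F'$ intervenes, then $F$ makes the same impulse by (P2). So both act alike and neither hands over, contrary to the definition of $\rho$.

On $\{\rho<\infty\}$ three cases remain: $Z_\rho\notin G$, where $w<a$; a handover by $F'$; and $\rho=\rho_C$. Using (6), the type of $F'$, and (7) respectively, we obtain
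$$\mathbb E[e^{-r\rho}w(Z_\rho)]\le\varepsilon N+\varepsilon'^2N'+\varepsilon. \tag{9}$$

**(e) Passage to the limit.** Iterate with $\varepsilon_k=2^{-k}$. We get partial rules $F_k$, with rules $(D_k,\phi_k)$, of type $(\varepsilon_k,N_k)$. The recursion for $N_k$ gives $\sup_kN_k<\infty$.

Run them all with the same noise, and let $\rho_k$ be the moment from (d) for the pair $F_k,F_{k+1}$. By (9),
$$\sum_k\mathbb E[e^{-r\rho_k}w(Z_{\rho_k})]<\infty. \tag{10}$$
As $w\ge1$, we have $\rho_k\to\infty$ a.s. So on each bounded time interval, all $F_k$ with $k$ large produce the same path, with finitely many impulses and no handover.

Let $D$ be the Borel set of those $x$ for which there is a $y\in E$ with $x\in D_k$ and $\phi_k(x)=y$ for all large $k$. Put $\phi(x)=y$. Every intervention point of the limiting path lies in $D$, and its target is given by $\phi$. Every state at which this path does not intervene lies outside $D_k$ for all large $k$, hence outside $D$.

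Thus $F=(D,\phi)$ is a feedback strategy that generates the limiting path. By Fatou's lemma, $\|F\|_\mu\le\sup_kN_k$. So $F$ is admissible.

Let $\bar\rho_k$ be the earliest of the moments $\rho_j$, $j\ge k$. It exists because $\rho_j\to\infty$. Before $\bar\rho_k$, the strategies $F$ and $F_k^+$ agree. Lemma 2.2 for $F_k^+$ gives
$$\mu(v)=\mathbb E[\text{reward of $F$ before }\bar\rho_k]+\mathbb E[e^{-r\bar\rho_k}v(Z_{\bar\rho_k})].$$
The last term is bounded in absolute value by a tail of (10). The first tends to $J(\mu,F)$ by dominated convergence. Hence $F$ is $\mu$-optimal, which proves the second statement. The converse is trivial.

Finally, Lemma 2.2 applied just before and just after each impulse gives $v(\xi_n)=v(\gamma_n)-K(\xi_n,\gamma_n)$ a.s. Since $Mv\le v$, shrinking $D$ yields the last assertion. ∎

Feedback strategies also suffice when the value is not attained.

**Corollary 2.8.** Assume that $f$ is bounded below or that $\inf_\Gamma|K|>0$. Then $v(x)$ is the supremum of the rewards of admissible feedback strategies of finite count. Moreover, for every $S$ admissible for $x$, there is an admissible feedback strategy $F$ with $J(x,F)\ge J(x,S)$.

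*Proof.* If $\inf|K|>0$, every admissible strategy has finite count.

If $f\ge-c$ with $c\ge0$, modify an admissible $S$ by omitting all impulses after the $n$-th. The result has finite count. It has finite size because $U|f|\le v+2c/r$, and $\pi_2^n(v^+)<\infty$ by (2) with $u=v$. Its reward is at least $\mathbb ER_n-c\,\pi^n(\Gamma)/r$, which tends to $J(x,S)$.

In both cases, Proposition 2.6 gives the first assertion. The second follows from it if $J(x,S)<v(x)$, and from Theorem 2.7 with $\mu=\delta_x$ otherwise. ∎

## 3 Discussion and examples

### 3.1 Linear programming and constraints

Let $f$ be bounded below. Theorem 2.3, Proposition 2.6 and Corollary 2.8 give
$$\min_{h\in\mathcal H}(h+\bar f)(x)=v(x)=\sup\{J(\pi):\pi\in\mathcal K(\delta_x),\ \pi(\Gamma^c)=0,\ \|\pi\|<\infty\}.$$
So the convex program of [6, Section 3.1] and this linear program have the same value, for arbitrary Borel data.

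Now impose $k$ constraints $m_\pi(f_i)+\pi(K_i)\le c_i$, with Borel $f_i,K_i\ge0$ and finite $c_i$. Every feasible admissible strategy of finite count is matched or improved by a feasible initial lottery over at most $k+1$ feedback strategies.

Indeed, by Proposition 2.6 the random measure $\Pi$ is feasible on average and at least as good on average. The mean of its vector of reward and constraint values is a finite convex combination of realizations. Optimizing the weights is a linear program with $k+1$ constraints, so it has a solution with at most $k+1$ nonzero weights. For deterministic flows with semicontinuous data, such mixtures are studied in [16].

### 3.2 Existence under conditions on the data

**Proposition 3.1.** Let $X$ be Feller on $C_0(E)$ and let $\Gamma$ be closed. Let $K$ be lower semicontinuous and bounded below, and let $f$ be upper semicontinuous and bounded. Suppose there are $\delta>0$ and a Borel function $\psi:E\to[\delta,\infty]$ with relatively compact sublevel sets such that
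$$\sup\{J(x,S)+\pi_2(\psi):S\text{ admissible for $x$, of finite count}\}<\infty.$$
Then a feedback strategy attains $v(x)$.

The last condition says that a subsidy $\psi$ per impulse leaves the value finite. It holds, for instance, if $K(z,y)\ge\psi(y)$ on $\Gamma$.

*Proof.* By Corollary 2.8 there is a maximizing sequence $\pi^{(k)}\in\mathcal K(\delta_x)$. The numbers $\pi^{(k)}_2(\psi)$ are bounded, so the second marginals are bounded and tight.

For $\chi\in C_c(E)$ with $0\le\chi\le1$, we have $1-rU\chi=rU(1-\chi)$. Hence
$$\pi_1^{(k)}(1-rU\chi)\le(\delta_x+\pi_2^{(k)})(1-rU\chi).$$
As $\chi\uparrow1$, the right side tends to zero uniformly in $k$, by Dini's theorem and tightness. The sets $\{rU\chi\ge1/2\}$ are compact, so the first marginals are tight too.

Let $\pi$ be a weak limit along a subsequence. It is carried by $\Gamma$. Since $U$ preserves $C_b(E)$, we have $m_{\pi^{(k)}}\to m_\pi$ weakly, and so $\pi\in\mathcal K(\delta_x)$. Semicontinuity gives $\|\pi\|<\infty$ and $J(\pi)\ge v(x)$. Apply Proposition 2.6. ∎

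As an example, take the discontinuous costs of [6, Section 3.4]: $f=0$, $\Gamma=\mathbb R\times\{0\}$, and $K(z,0)=-1$ for $z\ge1$, $K(z,0)=1$ otherwise. Let $X$ be any Lévy process.

With $\psi(0)=1$ and $\psi=\infty$ elsewhere, the subsidized reward is twice the expected discounted number of impulses from $[1,\infty)$. This is bounded over all strategies, since the driving process must oscillate by at least $1$ between two such impulses. So an optimal feedback strategy exists from every starting point.

### 3.3 Limits of the results

**The set $\mathcal H_0$ cannot be replaced by $\mathcal H$.** Let $X$ move to the right at unit speed on each line of $E=\mathbb N\times[0,\infty)$. Put $f(n,s)=-re^{rn}1_{\{s>1\}}$. Permit only the impulses $(n,1)\to(n+1,0)$, at cost $1$.

Then $\bar f(n,1)=\bar f(n+1,0)=-e^{rn}$, so $0\in\mathcal H$. Intervening at every opportunity shows that $v(n,1)\ge-1/(1-e^{-r})$. Hence $(v-\bar f)(n,1)>0$ for large $n$, and $v-\bar f$ is not the least element of $\mathcal H$.

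The standing assumptions of [6] hold here. So Theorem 2.3 there needs an additional condition when $\bar f$ is unbounded below. What fails is the limit $\mathbb E[e^{-r\tau_n}\bar f(\gamma_n)]\to0$ used in its Lemma 2.1.

**The contact set may be too large.** Let $X$ move to the right at unit speed on $\mathbb R$, and add a trap $\partial$. Take $f=0$, $\Gamma=(0,1)\times\{\partial\}$ and $K(x,\partial)=-e^{rx}$.

Then $v(x)=e^{rx}$ for $x<1$, and $\{v=Mv\}=(0,1)$. Starting from $x\le0$, the state at the entrance time of this set is $0$, where no impulse is permitted. The smaller set $D=\{1-1/k:k\ge2\}$ gives a rule that is optimal from every point.

**The null set in Theorem 2.7 cannot be removed.** Let $X$ be constant on two disjoint copies of $[0,1]$, with $f=0$ and $K=-1$. Let $\Gamma$ be a Borel set of impulses from the first copy to the second that has nonempty sections but contains no Borel graph [5]. An optimal strategy exists from every point, but no Borel rule is optimal from all points. For countable $E$ there is no such obstruction, since $\mu$ can charge every point.

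## Appendix: Strategies, moments and common noise

Choose a Borel map $\Xi$ from $E\times[0,1]$ to path space such that $\Xi(y,\zeta)$ has law $\mathbb P_y$ when $\zeta$ is uniform. Let $\zeta_0,\zeta_1,\dots$ be independent uniform variables, independent of the initial state $\gamma_0$. The variable $\zeta_0$ is the seed, and the $n$-th period follows the path $X^n=\Xi(\gamma_{n-1},\zeta_n)$. Strategies are run *with the same noise* when they share $\gamma_0$ and $(\zeta_n)$.

A strategy specifies a stopping time $\sigma_n$ of $X^n$ and a target $\gamma_n$ known at that time. Both may depend, in a jointly universally measurable way, on the seed and on the history of the earlier periods. We put $\tau_n=\tau_{n-1}+\sigma_n$ and $\xi_n=X^n_{\sigma_n}$.

A moment $\rho$ is given by stopping times $s_n$ of the same kind, each satisfying $s_n\le\sigma_n$ or $s_n=\infty$. If $n$ is the first index with $s_n<\infty$, the moment occurs at time $\tau_{n-1}+s_n$, also written $\rho$, and $Z_\rho=X^n_{s_n}$. If there is no such index, $\rho=\infty$.

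The *remainder* consists of everything that follows, including the impulse that ends period $n$. By the strong Markov property, it is, conditionally on the past, a strategy started from $Z_\rho$. It may be replaced by any other strategy, and such a replacement is not itself an impulse.
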